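\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{mathpazo}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fp}{\mathfrak{p}}

\title{Addition Gates Help to Compute a Monomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that additions can reduce the number of multiplications needed to compute a single monomial. For infinitely many $n$, the power $x^n$ can be computed with additions, subtractions and $\ell(n)-\Omega(\log\log n)$ multiplications, where $\ell(n)$ is the length of a shortest addition chain for $n$. For explicit monomials in two noncommuting variables, a constant fraction of the multiplications can be saved. This answers a question of Chatterjee and Hrube\v{s} \cite{CH23}, as well as its older one-variable version.

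Both results rest on an identity that computes six monomials with seven multiplications instead of eight. Most of the work goes into packing many copies of it into one monomial in such a way that no circuit without additions can recover the saving.

Over infinite fields of positive characteristic, a different construction shows that additions help even when they are counted towards the size of the circuit.
\end{abstract}

\newpage

\section{Introduction}

An arithmetic circuit builds a polynomial out of variables and field constants, one sum or product at a time. Its \emph{size} is the number of operations, and its \emph{nonscalar size} is the number of products in which neither factor is a constant. When the polynomial is a single monomial $\alpha$, the obvious circuits use no additions at all. We write $M(\alpha)$ for the least size of such a circuit. We write $S(\alpha)$ and $L(\alpha)$ for the least size and the least nonscalar size of an unrestricted circuit, so that
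\[
L(\alpha)\le S(\alpha)\le M(\alpha).
\]
Unless we say otherwise, variables do not commute. Logarithms are in base $2$.

The quantity $M$ has a long history. In one variable, $M(x^n)$ is the length $\ell(n)$ of a shortest addition chain for $n$ \cite[Section 4.6.3]{Knu97}. Brauer \cite{Bra39} showed that $\ell(n)\le \log n+(1+o(1))\log n/\log\log n$, and Erd\H{o}s \cite{Erd60} showed that this is sharp for almost all $n$. In several variables a monomial is a word, and $M$ is the length of its shortest word chain \cite{BB87}. Up to a constant factor, this is the size of its smallest grammar \cite{CLL05}.

It is tempting to argue that additions are useless here, by replacing every gate with its leading monomial. The argument fails because leading monomials can cancel. In one variable, the question whether cancellations can bring the number of multiplications below $\ell(n)$ goes back to the 1970s; see \cite{BM75} and the open questions in \cite{EM16}.

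Chatterjee and Hrube\v{s} arrived at the general question through the following lower bound. A circuit is \emph{homogeneous} if each of its gates computes a homogeneous polynomial.

\begin{theorem}[\cite{CH23}]\label{thm:ch}
For every $d>1$ there is an explicit bivariate monomial of degree $d$ for which every homogeneous circuit has nonscalar size $\Omega(d/\log d)$.
\end{theorem}

Their paper ends with two open problems. The first asks for a bivariate lower bound that is superlinear in the degree. It has been settled by the recent exponential lower bounds; see \cite{Raz26} and the references there. The second asks whether addition gates can help to compute a noncommutative monomial. A circuit without additions is homogeneous, so they point out that a negative answer would extend Theorem~\ref{thm:ch} to all circuits.

We show that the answer is positive, already in one variable.

\begin{theorem}\label{thm:power-intro}
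For infinitely many $n$, the power $x^n$ can be computed from $x$ by additions, subtractions and at most $\ell(n)-\Omega(\log\log n)$ multiplications. In particular, $L(x^n)<\ell(n)$ over every field for these $n$.
\end{theorem}

Since $L(x^n)\ge\log n$, Brauer's bound limits the saving in one variable to a lower order term. In two variables, it can be a constant fraction of the total.

\begin{theorem}\label{thm:word-intro}
Over every field there is an explicit sequence of bivariate monomials $\alpha_m$, with $M(\alpha_m)\to\infty$, such that $\alpha_m$ has a homogeneous circuit of nonscalar size at most $\left(\frac{13}{14}+o(1)\right)M(\alpha_m)$.
\end{theorem}

These two results use the measure of Theorem~\ref{thm:ch}, in which additions are free. In positive characteristic we can also pay for them. Any circuit for a monomial of degree $d$ needs $\lfloor\log d\rfloor$ gates just to reach that degree, and we show that additions can shrink the remaining cost by an arbitrarily large factor.

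\begin{theorem}\label{thm:size-intro}
Let $\F$ be an infinite field of positive characteristic. For every $\varepsilon>0$ there is a bivariate monomial $\alpha$, of some degree $d$, with
\[
S(\alpha)-\lfloor\log d\rfloor<\varepsilon\,\bigl(M(\alpha)-\lfloor\log d\rfloor\bigr).
\]
In particular, there are monomials with $S(\alpha)<M(\alpha)$.
\end{theorem}

\subsection{AI Acknowledgement}

This paper, including its proofs, was written by an AI model. The proofs have not been machine-checked.

\subsection{Comparison with related work}

Other operations are known to help in neighbouring settings. One division and five squarings give $x^{31}$, whereas $\ell(31)=7$ \cite{Knu97}. Subtraction can make circuits for a polynomial with nonnegative coefficients exponentially smaller \cite{Val80}, and it can shorten programs that compute integers \cite{SJ12}. In the last two results both models have addition gates, and the output is not a monomial.

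Our lower bounds on $M$ use several known ideas. Graph covering problems are encoded into sets of exponents in \cite{DLS81}, and into words in \cite{CLL05}. The latter uses the fact that a word of length three must be built from one of two overlapping pairs. Exact values of $\ell(n)$ for numbers whose binary ones are very far apart were obtained by Hansen \cite{Han59}, and Lemma~\ref{lem:carry} is standard in that theory \cite{Knu97}. For Theorem~\ref{thm:size-intro} we use the unique disjointness matrix, familiar from lower bounds on extended formulations \cite{FMP15}, together with the rectangle bound of Kaibel and Weltge \cite{KW15}. Lemma~\ref{lem:few} combines two facts from invariant theory: separating sets can be taken small \cite{Duf08}, and in characteristic $p$ they generate everything up to repeated $p$-th roots \cite{vdK93,DK08}. We include proofs of everything except the rectangle bound.

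\subsection{Future work}

We do not know whether $S(\alpha)<M(\alpha)$ can happen in characteristic zero. We also do not know whether the ratio $M(\alpha)/L(\alpha)$ is bounded. A bounded ratio would still be enough to remove homogeneity from Theorem~\ref{thm:ch}.

In one variable, the largest order of $\ell(n)-L(x^n)$ lies between $\log\log n$ and $\log n/\log\log n$. Our smallest example has more than $2^{70}$ binary digits, and it would be interesting to find the least $n$ with $L(x^n)<\ell(n)$.

\section{Proof idea and notation}

A circuit without additions has to compute intermediate monomials that are of no interest in themselves. Our idea is to compute only the sum of two of them. Multiplying this sum by a further factor gives the monomial we want, plus a second one. If the second one is already available by another route, we subtract it.

\begin{lemma}\label{lem:seven}
The six monomials
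\[
bc,\qquad b'c',\qquad abc,\qquad ab'c',\qquad abc',\qquad ab'c
\]
can be computed together with seven multiplications, one addition and two subtractions.
\end{lemma}

\begin{proof}
Compute $bc$, $b'c'$, $a\cdot(bc)$, $a\cdot(b'c')$ and $u=a\cdot(b+b')$. Then
\[
abc'=u\cdot c'-ab'c'\qquad\text{and}\qquad ab'c=u\cdot c-abc.\qedhere
\]
\end{proof}

Without additions, eight multiplications are needed, even if the variables commute. Indeed, each of the last two monomials needs a factor of degree two that is not on the list, and they have no such factor in common.

To obtain a single word we concatenate many such monomials. A circuit without additions can only gain from factors that occur more than once, and we arrange for these to be few and to overlap.

To obtain a single power $x^n$, we write the incidence matrix between monomials and variables into the binary expansion of $n$. Repeated factors are now replaced by bit patterns that occur at two different shifts. We space out the bits so that the only such patterns come from $2\times2$ all-ones submatrices. One extra leading bit ensures that the steps which make the chain grow cannot also build these patterns.

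For Theorem~\ref{thm:size-intro} we need a long computation that can be applied to a sum of many monomials at once. In characteristic $p$, raising to a large power of $p$ is such a computation.

\begin{definition}[Circuit model]
A circuit over a field $\F$ is a directed acyclic graph in which each source carries a variable or an element of $\F$. Every other vertex is a gate, has two ordered inputs, and computes their sum or their product. The size is the number of gates. The nonscalar size is the number of product gates whose inputs are both nonconstant.
\end{definition}

This is the model of \cite{CH23}. In it, a subtraction is a multiplication by $-1$ followed by an addition. Constants can be deleted from a circuit that computes a monomial without additions. So $M(\alpha)$ is the same under both measures, and we may assume that every gate of such a circuit feeds the output and computes a factor of the word $\alpha$.

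\section{Construction of the bivariate monomial}

We first work with many variables. For $m\ge2$ let $N=m(m-1)$, and define
\[
w=\prod_{i=1}^{m}\ \prod_{\substack{j=1\\ j\ne i}}^{m}\ g_i\,(a_{i+j}\,b_i\,c_i)\,h_j\,(a_{i+j}\,b_i\,c_j),
\]
where both products are taken in increasing order. The word $w$ uses $k\le 6m$ different letters and consists of $N$ blocks of length $8$. We call the two bracketed factors of a block its first and second \emph{triple}.

\begin{claim}\label{claim:upper}
The word $w$ has a homogeneous circuit of nonscalar size at most $\frac{13}{2}N+m$.
\end{claim}

\begin{proof}
Compute the $m$ words $b_ic_i$, and from them the $N$ first triples. For each of the $N/2$ unordered pairs $\{i,j\}$ compute $u_{\{i,j\}}=a_{i+j}(b_i+b_j)$. Each second triple now costs one multiplication, because
\[
a_{i+j}b_ic_j=u_{\{i,j\}}\cdot c_j-a_{i+j}b_jc_j,
\]
and the last word is the first triple of block $(j,i)$. Finally, $4N-1$ multiplications join the triples and the letters $g_i,h_j$.
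\end{proof}

\begin{lemma}\label{lem:word}
$M(w)\ge 7N-1$.
\end{lemma}

\begin{proof}
We first find the repeated factors of $w$. For $i\neq j$, each of the pairs
\[
g_ia_{i+j},\qquad c_ih_j,\qquad h_ja_{i+j},\qquad b_ic_j
\]
occurs exactly once. A pair that crosses from block $(i,j)$ to the next block is $c_jg_i$ if $j<m$, and $c_mg_{i+1}$ if $j=m$. These pairs also occur once each. This leaves the pairs $a_{i+j}b_i$ and $b_ic_i$. The only longer factors made up of such pairs are the first triples, which are all different. Hence the only factors of length at least two that can repeat are
\begin{itemize}
\item $b_ic_i$, which occurs only inside first triples, and
\item $a_{i+j}b_i$, which occurs exactly once outside the first triples.
\end{itemize}

Unfold a circuit without additions for $w$ into a binary tree. The tree has $8N-1$ internal nodes. They correspond to distinct intervals of $w$, any two of which are nested or disjoint. Discard every node whose interval has length two and lies inside a first triple. The two such intervals in a triple overlap, so at most $N$ nodes are discarded. The remaining internal nodes compute pairwise different words, and therefore come from different gates.
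\end{proof}

We now pass to two variables. Number the letters of $w$ as $1,\dots,k$ and put $\lambda_r=r+2kr^2$. Let $\alpha_m$ be the monomial obtained from $w$ by replacing the letter $r$ with
\[
x^{\lambda_r}\,y\,x^{\lambda_k-\lambda_r}.
\]

\begin{theorem}\label{thm:word}
We have $M(\alpha_m)\ge7N-1$, while $\alpha_m$ has a homogeneous circuit of nonscalar size $\frac{13}{2}N+O(m\log m)$.
\end{theorem}

\begin{proof}
The $k$ code words have equal length, and each costs $O(\log m)$ multiplications. So the upper bound follows from Claim~\ref{claim:upper}.

For the lower bound, consider adjacent letters $r,r'$ of $w$. They are different, and the run of $x$ between their two occurrences of $y$ has length
\[
\lambda_k+(r'-r)+2k(r'-r)(r'+r).
\]
Since $0<|r'-r|<k$, reducing modulo $2k$ recovers $r'-r$, and then we also recover $r'+r$. Thus the run determines both letters.

It follows that a factor $v$ of $\alpha_m$ containing $y$ at least twice determines the letters to which those occurrences of $y$ belong. Call the resulting word $\bar v$. Suppose that a gate computes $v=v'v''$. Each of $v',v''$ contributes to $\bar v$ either nothing, or a single letter, or its own decoded word. So $\bar v$ is obtained from earlier decoded words and letters by at most one multiplication. Therefore $M(\alpha_m)\ge M(w)$, and Lemma~\ref{lem:word} applies.
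\end{proof}

This proves Theorem~\ref{thm:word-intro}.

\section{Reducing to one variable}\label{sec:power}

An addition chain of length $\ell$ is a sequence $1=n_0<n_1<\dots<n_\ell$ in which every $n_k$ with $k\ge1$ is a sum of two earlier elements. We call these elements \emph{steps}, and we fix one pair of summands for each. A step is a \emph{doubling} if its summands are equal.

Every element $z$ of the chain has a tree $T(z)$, whose nodes carry elements of the chain. The tree $T(1)$ is a single leaf. If $z=2z'$ is a doubling, the root of $T(z)$ has the single subtree $T(z')$. Otherwise $z=z'+z''$, and the root has the two subtrees $T(z')$ and $T(z'')$. The \emph{height} of a leaf is the number of doubling nodes above it. By induction, $z$ is the sum of $2^h$ over the heights $h$ of the leaves of $T(z)$.

\begin{lemma}\label{lem:carry}
Suppose that $n_\ell\ge2^W$ and $B\ge2^{5(\ell-W)}$, and let $z$ be an element of the chain. The leaves of $T(z)$ can be split into groups, one for each position $e$ of a $1$ in the binary expansion of $z$, so that the heights $h$ in the group of $e$ satisfy
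\[
e-B<h\le e\qquad\text{and}\qquad\sum 2^h=2^e.
\]
\end{lemma}

\begin{proof}
Let $f$ be the number of steps that are not doublings. We always have $n_k\le2n_{k-1}$, and if $n_k$ is not a doubling, then $n_k\le n_{k-1}+n_{k-2}\le3n_{k-2}$. At least $f/2$ of the latter indices $k$ have the same parity. Hence $2^W\le2^\ell(3/4)^{f/2}$, which gives $f\le5(\ell-W)$. So $T(z)$ has at most $2^f\le B$ leaves.

Start with one term $2^h$ for each leaf, and keep merging two equal terms into one. After fewer than $B$ merges we reach the binary expansion of $z$. Group the leaves by the term in which they end up. Each merge raises an exponent by one, so the groups have the stated properties.
\end{proof}

We now define the exponent. Take $t\geq 1$ disjoint copies of Lemma~\ref{lem:seven}. We think of their $6t$ monomials as \emph{rows} and of their $5t$ variables as \emph{columns}. A \emph{cell} is a pair $(\rho,v)$ such that the variable $v$ occurs in the row $\rho$. The set $I$ of cells has size $16t$. We call the $2t$ copies of the rows $abc$ and $ab'c'$ \emph{heavy}.

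Index the unit vectors of $\Z^{11t+1}$ by the rows, the columns, and one last symbol $\infty$. Identify the cell $(\rho,v)$ with $\mathbf e_\rho+\mathbf e_v$ and the symbol $\infty$ with $\mathbf e_\infty$. The elements of $P=I\cup\{\infty\}$ are called \emph{points}. Put $B=2^{70t}$, and let $\pi\colon\Z^{11t+1}\to\Z$ be the linear map that sends the unit vectors, in order, to
\[
2B,\quad 2B\cdot3,\quad\dots,\quad 2B\cdot3^{11t}.
\]
A nonzero vector with entries in $\{-2,\dots,2\}$ has a nonzero image under $\pi$, since its last nonzero entry outweighs all the others. Let $W=\pi(\infty)$ and
\begin{equation}\label{eq:n}
n=\sum_{u\in P}2^{\pi(u)}=2^W+\sum_{(\rho,v)\in I}2^{\pi(\mathbf e_\rho)+\pi(\mathbf e_v)}.
\end{equation}
Note that $\pi(\mathbf e_\rho)+\pi(\mathbf e_v)<W$ for every row $\rho$ and every column $v$.

A \emph{rectangle} is a set of four cells lying in two rows and two columns. Its \emph{sides} are the four pairs of its cells that share a row or a column. A set $X\subseteq P$ with $|X|\ge2$ is \emph{rigid} if no translate $X+z$ with $z\ne0$ is contained in $P$.

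\begin{claim}\label{claim:rigid}
Suppose that $X\subseteq P$, $|X|\ge2$, $z\ne0$ and $X+z\subseteq P$. Then $X$ and $X+z$ are opposite sides of a rectangle. Moreover, a side belongs to only one rectangle, and every rectangle meets exactly one heavy row.
\end{claim}

\begin{proof}
By inspection, two rows share at most two variables, and two variables lie in at most two common rows. So a side belongs to only one rectangle. Within one copy, the pairs of rows that share two variables are
\[
\{abc,\,bc\},\quad\{abc,\,abc'\},\quad\{abc,\,ab'c\},\quad
\{ab'c',\,b'c'\},\quad\{ab'c',\,abc'\},\quad\{ab'c',\,ab'c\}.
\]
Each of them contains exactly one heavy row.

For the first statement take distinct $u,u'\in X$. Then $u-u'$ is a difference of two points in two different ways. A nonzero difference that involves $\infty$ determines both points, and so does the difference of two cells in different rows and different columns. Hence $u,u'$ are cells in a common row or column, and they form a rectangle with $u+z,u'+z$.

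If they lie in the row $\rho$, then $z=\mathbf e_{\rho'}-\mathbf e_\rho$ for another row $\rho'$. Every point of $X$ must then be a cell of $\rho$ whose variable also occurs in $\rho'$, so $X=\{u,u'\}$. The case of a common column is symmetric.
\end{proof}

\begin{lemma}\label{lem:chain}
The number $n$ in \eqref{eq:n} satisfies $\ell(n)\ge W+14t$.
\end{lemma}

\begin{proof}
Consider a chain for $n$ of length $\ell\le W+14t$, so that Lemma~\ref{lem:carry} applies with our $B$. Give a leaf of $T(n)$ the \emph{label} $u\in P$ if it lies in the group of $\pi(u)$. The \emph{label set} of a node is the set of labels of the leaves below it.

\textbf{Comparing two occurrences of an element.}
Suppose that two nodes of $T(n)$ carry the same element. Their subtrees are copies of each other, and the heights of corresponding leaves differ by a constant. Let two leaves of the first subtree have labels $u,v$, and let their copies have labels $u',v'$. By Lemma~\ref{lem:carry},
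\[
|\pi(u-v-u'+v')|<2B.
\]
All values of $\pi$ are multiples of $2B$, so this value is zero. The vector has entries in $\{-2,\dots,2\}$, and so $u'-u=v'-v$. Thus the labels in the two subtrees differ, leaf by leaf, by a single translation.

Call a step \emph{plain} if it has an occurrence whose label set consists of at least two cells and does not contain $\infty$. Call a step an \emph{entry} if it has an occurrence with two children, exactly one of which has $\infty$ in its label set. The label set of the other child is the \emph{entry set} of the step.

By Claim~\ref{claim:rigid}, a set containing $\infty$ and another point is rigid. So all occurrences of an entry are labelled identically, and its entry set is well defined. For the same reason, no occurrence of a plain step has $\infty$ in its label set. In particular, no entry is plain. Let $E$ be the number of entries and $Z$ the number of plain steps.

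\textbf{The leading bit needs $W$ further steps.}
Let the \emph{mass} of a node be the sum of $2^h$ over the leaves below it with label $\infty$, where heights are measured inside its own subtree. The root has mass $2^W$. Walk from the root to a leaf, always moving to a child of largest mass. The walk ends at mass $1$. Each move divides the mass by at most $2$, and a move out of an entry does not change it. So the walk meets at least $W$ steps that are not entries. They are distinct, and none of them is plain. Hence
\begin{equation}\label{eq:split}
\ell\ge W+E+Z.
\end{equation}

\textbf{From the entries to a cover.}
The entry sets cover $I$. Indeed, every cell labels some leaf, and the lowest ancestor of that leaf with $\infty$ in its label set carries an entry.

Let $\cC$ be the family of entry sets. As long as $\cC$ contains a rigid set, pick a largest such set $X$ and a lowest node whose label set is $X$. This node has two children, whose label sets are proper subsets of $X$ with union $X$. Replace $X$ by these two sets. No set is replaced twice, because we always pick a largest rigid set. If there are $r$ replacements in total, the final family $\cC$ still covers $I$ and has at most $E+r$ members. By Claim~\ref{claim:rigid}, each member is a single cell or a side of a rectangle.

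Let $r'$ be the number of rectangles that have a side in $\cC$, and choose one such side for each. These $r'$ sides and the $r$ replaced sets are label sets of plain steps. By Claim~\ref{claim:rigid}, no two of them are translates of each other, so they belong to different steps. Thus $Z\ge r+r'$, and
\begin{equation}\label{eq:cover}
E+Z\ge|\cC|+r'.
\end{equation}

\textbf{Counting the cover.}
Give cost $1$ to each single cell in $\cC$, and cost $i+1$ to each rectangle with $i\ge1$ sides in $\cC$. The total cost is $|\cC|+r'$. Single cells, and rectangles with $i=1$, cover as many cells as they cost.

A rectangle with $i\ge2$ costs at least $3$ and has four cells. Any two rectangles that meet the same heavy row have a cell in common, since each contains two of its three cells. Hence $j$ rectangles on one heavy row have at most $3j+1$ cells in their union. There are $2t$ heavy rows, so
\[
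16t=|I|\le|\cC|+r'+2t.
\]
Together with \eqref{eq:split} and \eqref{eq:cover}, this gives $\ell\ge W+14t$.
\end{proof}

\begin{theorem}\label{thm:power}
Let $t\geq1$ and let $n$ be as in \eqref{eq:n}. Then $x^n$ can be computed from $x$ by additions, subtractions and $W+13t\le\ell(n)-t$ multiplications.
\end{theorem}

\begin{proof}
Keep a register that starts at $x$ and is squared $W$ times. For each column $v$, record its value $x^{2^{\pi(\mathbf e_v)}}$ after $\pi(\mathbf e_v)$ squarings. Once all these values are recorded, substitute them for the variables in the $t$ copies of Lemma~\ref{lem:seven}. With $7t$ multiplications we obtain, for every row $\rho$, the power
\[
X_\rho=\prod_{v\in\rho}x^{2^{\pi(\mathbf e_v)}}.
\]
Multiply the register by $X_\rho$ when exactly $\pi(\mathbf e_\rho)$ squarings remain. This happens after all values have been recorded, because $W-\pi(\mathbf e_\rho)>\pi(\mathbf e_v)$ for every column $v$. By \eqref{eq:n}, the register ends at $x^n$. We have used $W+7t+6t$ multiplications, and the inequality is Lemma~\ref{lem:chain}.
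\end{proof}

Since $\lfloor\log n\rfloor=W=2^{70t+1}3^{11t}$, we have $t=\Theta(\log\log n)$. This proves Theorem~\ref{thm:power-intro}.

\section{On counting all gates}

In this section $\F$ is an infinite field of characteristic $p>0$. Fix $k\ge2$, and consider the integer matrix
\[
A_{uv}=(1-\langle u,v\rangle)^2=1-\sum_i u_iv_i+2\sum_{i<j}u_iu_jv_iv_j,\qquad u,v\in\{0,1\}^k.
\]
Its entries lie between $0$ and $k^2$, and its rank over $\mathbb Q$ is at most $r=k^2+1$. Call $(u,v)$ a \emph{disjoint pair} if $\langle u,v\rangle=0$. There are $3^k$ disjoint pairs, and each has $A_{uv}=1$.

\begin{theorem}[Kaibel and Weltge \cite{KW15}]\label{thm:kw}
Let $U,V\subseteq\{0,1\}^k$ be such that $A_{uv}\ne0$ for all $u\in U$ and $v\in V$. Then $U\times V$ contains at most $2^k$ disjoint pairs.
\end{theorem}

Let $Y_v$, for $v\in\{0,1\}^k$, be commuting variables, and put $\mu_u=\prod_vY_v^{A_{uv}}$. The next lemma says that high powers of these $2^k$ monomials can be recovered from only $2r$ linear combinations.

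\begin{lemma}\label{lem:few}
There are $\F$-linear combinations $\theta_1,\dots,\theta_{2r}$ of the $\mu_u$, and a power $q$ of $p$, such that $\mu_u^q\in\F[\theta_1,\dots,\theta_{2r}]$ for every $u$.
\end{lemma}

\begin{proof}
Let $X$ be the Zariski closure of the image of the map $(\mu_u)_u$ over $\overline\F$. It has dimension at most $r$. It is a cone, because every $\mu_u$ has degree one in $Y_0$. So the closure $X'$ of $\{\xi-\xi':\xi,\xi'\in X\}$ is a cone of dimension at most $2r$ that contains $X$. As $\F$ is infinite, there are $2r$ linear forms with coefficients in $\F$ whose only common zero on $X'$ is the origin. Let $\theta_1,\dots,\theta_{2r}$ be these forms evaluated at the $\mu_u$.

Membership in a linear span does not change when the field is extended, so we may now assume $\F=\overline\F$. Put $\cA=\F[\mu_u:u\in\{0,1\}^k]$ and $\cB=\F[\theta_1,\dots,\theta_{2r}]$. The quotient $\cA/(\theta_1,\dots,\theta_{2r})$ is finite-dimensional, so by the graded Nakayama lemma $\cA$ is a finite $\cB$-module. By the Nullstellensatz, our forms have no nonzero common zero on $X'$ over any extension field either. Hence two homomorphisms from $\cA$ to a field that agree on $\cB$ are equal.

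Let $\cA_e$ be the $\cB$-algebra generated by the $p^e$-th powers of the elements of $\cA$. We need $\cA_e=\cB$ for some $e$. The modules $\cA_e/\cB$ decrease with $e$, so their annihilators increase and eventually equal a fixed ideal of $\cB$. Suppose this ideal is proper, and let $\fp$ be a prime minimal over it. For large $e$ the modules $(\cA_e/\cB)_\fp$ are nonzero and have finite length. So the rings $(\cA_e)_\fp$ stabilize at a ring $\cA'\ne\cB_\fp$. For every $j$, this ring is generated over $\cB_\fp$ by $p^j$-th powers of its own elements.

Let $\kappa$ be an algebraic closure of the residue field of $\cB_\fp$. Any homomorphism of $\cB_\fp$-algebras $\cA'\to\kappa$ extends to $\cA_\fp$ by integrality, so there is at most one. Therefore the nonzero finite-dimensional algebra $\cA'\otimes_{\cB_\fp}\kappa$ is local. Each of its elements is a scalar plus a nilpotent, so for large $j$ all its $p^j$-th powers are scalars. Since these powers generate it, it has dimension one. Nakayama's lemma now gives $\cA'=\cB_\fp$, a contradiction.
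\end{proof}

Write $\mu_u^q=P_u(\theta_1,\dots,\theta_{2r})$. For every power $Q$ of $p$, the Frobenius map gives
\begin{equation}\label{eq:frob}
\mu_u^{qQ}=P_u^{(Q)}\bigl(\theta_1^Q,\dots,\theta_{2r}^Q\bigr),
\end{equation}
where $P_u^{(Q)}$ is obtained by raising the coefficients of $P_u$ to the power $Q$. The number of gates needed to evaluate $P_u^{(Q)}$ is thus bounded independently of $Q$.

\begin{theorem}\label{thm:size}
Let $R=(3/2)^k$. There are a bivariate monomial $\alpha$, of some degree $d$, and a number $K>0$ such that
\[
M(\alpha)\ge\lfloor\log d\rfloor+K\qquad\text{and}\qquad S(\alpha)\le\lfloor\log d\rfloor+\frac{8r+4}{R}\,K.
\]
\end{theorem}

\begin{proof}
Choose an integer $C$ such that $C$ gates suffice to compute all $\theta_i$ from the $Y_v$, and $C-2^{k+1}$ gates suffice to evaluate all $P_u^{(Q)}$, for any $Q$. Next choose a power $Q\geq k^4$ of $p$ with $s=\log Q\ge C$. Put
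\[
b=\lceil Rs\rceil,\qquad J=2^kb+C,\qquad K=JRs/2,\qquad B=2^{\lceil5K\rceil},\qquad \Delta=B+K+\log(qk^2Q^J).
\]
Finally, let $D>4\Delta$ be a large integer, and let $W=D(2^kb+1)$. Fix a bijection $\iota\colon\{0,1\}^k\times[b]\to[2^kb]$, and define
\[
z_v=\sum_{i=1}^b2^{D\iota(v,i)},\qquad N_{u,j}=qQ^j\sum_vA_{uv}z_v,\qquad
\alpha=x^{2^W}\prod_{j=1}^J\ \prod_{u\in\{0,1\}^k}\bigl(y\,x^{N_{u,j}}\bigr).
\]
The inner product is taken in any fixed order. For $D$ large enough we have $2^W<d<2^{W+1}$.

\textbf{The upper bound.}
With $W$ squarings and at most $2^kb$ further products we get $x^{2^W}$ and all $x^{z_v}$. These commute, so we may substitute $Y_v=x^{z_v}$ and compute the $\theta_i$ with $C$ gates. Now perform $J$ rounds. In round $j$, raise each $\theta_i^{Q^{j-1}}$ to the power $Q$, at a cost of at most $2s$ gates each. By \eqref{eq:frob}, another $C$ gates compute all the powers $x^{N_{u,j}}$ and append them, with their letters $y$, to the output. The total is at most
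\[
W+2^kb+C+J(4rs+C)\le W+J(4r+2)s=W+\frac{8r+4}{R}K.
\]

\textbf{From a word to an addition chain.}
Suppose that $M(\alpha)<W+K$. A product of two words creates at most one new maximal run of $x$, and its length is the sum of two earlier run lengths. So there is an addition chain of length less than $W+K$ that contains $2^W$ and all the $N_{u,j}$. After deleting unused elements, it ends at $2^W$, and every element occurs in the tree of one of these numbers. Lemma~\ref{lem:carry} applies with our $B$.

Call an element $z$ \emph{narrow} if the heights in $T(z)$ differ by less than $D/2$, and \emph{wide} otherwise. At least $W$ steps occur in $T(2^W)$, and they are all narrow. So there are fewer than $K$ wide elements. The numbers $N_{u,j}$ are wide, since $A_{u0}=1$ and $b\geq2$.

\textbf{Weights.}
Let $z$ be a wide element or a summand of one. It has an occurrence in some $T(N_{u,j})$ above which all nodes are wide, and there are fewer than $K$ such nodes. By Lemma~\ref{lem:carry}, every height in $T(z)$ is therefore within $\Delta$ of $De$ for a unique $e\in[2^kb]$. Define
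\[
\omega_e(z)=\sum2^{h-De},
\]
where the sum is over the leaves of $T(z)$ whose height $h$ is within $\Delta$ of $De$. These weights have three properties.
\begin{itemize}
\item If $z=z'+z''$ is a wide step, then $\omega_e(z)=\omega_e(z')+\omega_e(z'')$ for all $e$.
\item A narrow summand has exactly one nonzero weight, since $D-2\Delta>D/2$.
\item We have $\omega_{\iota(v,i)}(N_{u,j})=qQ^jA_{uv}$, by Lemma~\ref{lem:carry}.
\end{itemize}
In particular, a wide element occurring in $T(N_{u,j})$ has each of its weights bounded by the corresponding weight of $N_{u,j}$.

\textbf{Counting one level.}
Say that a wide element is at \emph{level} $j$ if its largest weight lies in the interval $(qk^2Q^{j-1},\,qk^2Q^j]$. Some level $j\in[J]$ has fewer than $K/J=Rs/2$ elements. Fix this $j$. These elements have fewer than $Rs\le b$ narrow summands altogether. So for every $v$ we can choose an index $e_v$ of the form $\iota(v,i)$ such that $\omega_{e_v}$ vanishes on all these narrow summands.

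For an element $z$ at level $j$, put
\[
U(z)=\{u: z\text{ occurs in }T(N_{u,j})\},\qquad V(z)=\{v:\omega_{e_v}(z)>0\}.
\]
The matrix $A$ has no zero on $U(z)\times V(z)$. By Theorem~\ref{thm:kw}, this set contains at most $2^k$ disjoint pairs.

Now take any disjoint pair $(u,v)$. Start at $N_{u,j}$, where $\omega_{e_v}=qQ^j$, and repeatedly pass to a summand that keeps at least half of this weight. As long as the current element is wide and the weight exceeds $qk^2Q^{j-1}$, the element is at level $j$. The next element is then wide as well, by the choice of $e_v$. So we visit at least $\log(Q/k^2)\ge s/2$ different elements $z$ at level $j$, and $(u,v)\in U(z)\times V(z)$ for each of them.

By double counting, level $j$ has at least $3^k(s/2)/2^k=Rs/2$ elements. This contradicts the choice of $j$.
\end{proof}

Since $(8r+4)/R\to0$ as $k\to\infty$, Theorem~\ref{thm:size-intro} follows.

\end{document}
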